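\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rk}{rk}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\stmod}{\underline{\mathrm{mod}}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=3pt,topsep=4pt}

\title{Trivial extensions are not closed under derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

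\begin{document}
\maketitle

\begin{abstract}
We answer in the negative the question of whether an algebra derived equivalent to a trivial extension is again a trivial extension.
Over any algebraically closed field, the trivial extension of the incidence algebra of the $7\times7$ grid is derived equivalent to a symmetric algebra with no nontrivial non-negative grading.
This algebra is periodic, and it is not an orbit algebra of any repetitive category.
It follows that the known invariance theorems for trivial extensions and repetitive categories under stable equivalence do not extend to arbitrary triangular algebras.
\end{abstract}

\section{Introduction}

By a theorem of Rickard~\cite{Ric89}, derived equivalent finite-dimensional algebras have derived equivalent trivial extensions.
It is natural to ask whether the derived equivalence class of a trivial extension $T(A)=A\ltimes D(A)$ consists entirely of trivial extensions.
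There is a parallel question for the repetitive category $\widehat A$ of Hughes and Waschb\"usch~\cite{HW83}: is every locally bounded self-injective category stably equivalent to $\widehat A$ again repetitive?

These questions have been studied one class at a time, with positive answers.
For representation-finite trivial extensions, the first answer is contained in Asashiba's classification~\cite{Asa99}.
The trivial extensions of gentle algebras are the Brauer graph algebras of multiplicity one~\cite{Sch15}, and for these it follows from work of Antipov and Zvonareva~\cite{AZ22}.
The second question was answered by Peng and Xiao for tilted algebras~\cite{PX94} and by Pogorza{\l}y for tubular algebras~\cite{Pog97}.
Kerner, Skowro\'nski and Yamagata~\cite{KSY06} proved that a large class of orbit algebras of quasitilted type is closed under stable and derived equivalence.
We have not found the two questions stated in print for arbitrary $A$, and we know of no earlier answer to them.

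The difficulty concerns gradings.
Rouquier~\cite{Rou11} showed that a grading can be transferred along a derived equivalence, but negative degrees may appear.
Bogdanic~\cite{Bog11} showed that the existence of a non-negative grading with semisimple degree-zero part is not a derived invariant.
This does not decide our questions, since the degree-zero part of $T(A)$ is the arbitrary algebra $A$.
We rule out all non-negative gradings at once.
Write $[7]$ for the chain $0<1<\dots<6$.

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be an algebraically closed field and $P$ a finite poset with a least element, for instance a single point.
Let $C$ be the incidence algebra of $P\times[7]\times[7]$ over $\Bbbk$.
Then $T(C)$ is derived equivalent to a basic symmetric algebra $B$ whose only non-negative grading is the trivial one.
In particular, $B$ is neither a trivial extension nor an orbit algebra of a repetitive category.
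\end{theorem}

The theorem is a case of a general criterion (Theorem~\ref{thm:criterion}).
If $A$ has a sufficiently unbalanced cycle of projective modules, then one two-term tilting complex over $T(A)$ produces an endomorphism of negative degree.
If, in addition, $\Out(A)$ contains no nontrivial torus, then no change of grading can remove it.

The construction also applies to stable equivalences.
Being a trivial extension is not invariant under stable equivalence of Morita type, even among periodic algebras (Corollary~\ref{cor:stable}).
The question on repetitive categories has a negative answer as well (Corollary~\ref{cor:repetitive}).

Section~\ref{sec:prelim} collects what we need about orbit algebras, derived equivalences and automorphism groups.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the two corollaries in Section~\ref{sec:stable}.

\section{Preliminaries}\label{sec:prelim}

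We work over an algebraically closed field $\Bbbk$ and put $D=\Hom_\Bbbk(-,\Bbbk)$.
Algebras are finite-dimensional, and basic unless we say otherwise.
Modules are finite-dimensional right modules.
For an algebra $A$ we fix a complete set $(e_x)$ of primitive orthogonal idempotents and call the indices $x$ \defn{vertices}.
We identify $\Hom_A(e_xA,e_yA)$ with $e_yAe_x$, acting by left multiplication.

All gradings are $\mathbb Z$-gradings.
A grading $B=\bigoplus_jB_j$ is \defn{non-negative} if $B_j=0$ for $j<0$, and \defn{trivial} if $B=B_0$.
An indecomposable graded module remains indecomposable when the grading is forgotten~\cite[Theorem~3.2]{GG82}.
Hence the primitive idempotents of $B_0$ are primitive in $B$, whether or not $B$ is basic.
For a graded algebra we always choose the $e_x$ in degree zero.

\subsection{Trivial extensions and orbit algebras}

The \defn{trivial extension} of $A$ is $T(A)=A\oplus D(A)$ with the product $(a,f)(b,g)=(ab,ag+fb)$.
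It is a symmetric algebra, graded by $T(A)_0=A$ and $T(A)_1=D(A)$.
Its socle is $D(A/\rad A)$, and
\begin{equation}\label{eq:corners}
e_yT(A)e_x=e_yAe_x\oplus D(e_xAe_y).
\end{equation}

The \defn{covering category} $\widetilde B$ of a graded algebra $B$ has as objects the pairs $(x,j)$, where $x$ is a vertex and $j\in\mathbb Z$.
Its morphism spaces are
\[
\widetilde B\bigl((x,i),(y,j)\bigr)=e_yB_{j-i}e_x .
\]
The \defn{repetitive category} $\widehat A$ is the covering category of $T(A)$.
We call $\lambda(x,j)=j$ the \defn{level} of an object of $\widehat A$.
A nonzero morphism of $\widehat A$ raises the level by $0$ or $1$.

A group $G$ of $\Bbbk$-linear automorphisms of $\widehat A$ is \defn{admissible} if it acts freely on the objects, with finitely many orbits.
The \defn{orbit algebra} $\widehat A/G$ has one vertex for each orbit, and its morphisms from $Gu$ to $Gv$ are $\bigoplus_{g\in G}\widehat A(u,gv)$.
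For the automorphism $\nu\colon(x,j)\mapsto(x,j+1)$ we have $\widehat A/\langle\nu\rangle\cong T(A)$.

The next lemma makes the level grading invariant under the group.
Kringeland~\cite[Proposition~1]{Kri26} uses this idea for cyclic groups.

\begin{lemma}\label{lem:orbit}
Every orbit algebra $\widehat A/G$ has a nontrivial non-negative grading.
\end{lemma}

\begin{proof}
By the description of the socle of $T(A)$, the object $\nu u$ is the only object $v$ admitting a nonzero morphism $u\to v$ whose composite with every radical morphism out of $v$ is zero.
Hence every $g\in G$ commutes with $\nu$ on objects.

Let $H$ be the set of pairs $(u,v)$ with $\widehat A(u,v)\neq0$.
It is a finite union of $\nu$-orbits.
For $g\in G$, the function
\[
d_g\colon H\longrightarrow\{0,1\},\qquad d_g(u,v)=\lambda(gv)-\lambda(gu),
\]
is $\nu$-invariant.
So there are only finitely many distinct functions $d_g$, and $G$ permutes them.
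Their sum $d$ is $G$-invariant and non-negative.
It satisfies $d(u,w)=d(u,v)+d(v,w)$ whenever all three pairs lie in $H$.
Placing $\widehat A(u,v)$ in degree $d(u,v)$ therefore defines a non-negative grading of $\widehat A/G$.
It is nontrivial because $d(u,\nu u)>0$.
\end{proof}

\subsection{Derived equivalences and maximal tori}\label{subsec:tori}

\begin{theorem}[{\cite{Ric89,Ric91}}]\label{thm:rickard}
Let $A$ and $A'$ be derived equivalent algebras.
\begin{enumerate}
\item The algebras $T(A)$ and $T(A')$ are derived equivalent, and so are $A\otimes R$ and $A'\otimes R$ for every algebra $R$.
\item If $A$ is symmetric, then $A'$ is symmetric, and $A$ and $A'$ are stably equivalent of Morita type.
\end{enumerate}
\end{theorem}

A \defn{two-term complex} is a complex of projective modules concentrated in degrees $-1$ and $0$.
Morphisms of complexes are taken in the homotopy category unless we speak of chain maps.
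We use Bongartz completion in the following form.

\begin{proposition}[{\cite[Proposition~2.16]{Aih13}, \cite[Example~2.8]{AI12}}]\label{prop:bongartz}
Let $T$ be a symmetric algebra and $X$ a two-term complex over $T$ with $\Hom(X,X[1])=0$.
Form a triangle
\[
T\longrightarrow Y\longrightarrow X^{s}\xrightarrow{\ f\ }T[1],
\]
where the components of $f$ are a basis of $\Hom(X,T[1])$.
Then $X\oplus Y$ is a tilting complex.
\end{proposition}

The group $\Out(A)$ of outer automorphisms is a linear algebraic group.
We denote its identity component by $\Out^0(A)$, and the dimension of a maximal torus of $\Out^0(A)$ by $\rk A$.

\begin{theorem}[{\cite{HZS01,Rou11}}]\label{thm:out}
If $A$ and $A'$ are derived equivalent, then $\Out^0(A)\cong\Out^0(A')$ as algebraic groups.
In particular, $\rk A=\rk A'$.
\end{theorem}

Let $\Aut_e(A)$ be the group of automorphisms of $A$ fixing every $e_x$.
Any two complete sets of primitive orthogonal idempotents are conjugate up to order.
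So the image of $\Aut_e(A)$ in $\Out(A)$ has finite index, and the identity component of $\Aut_e(A)$ maps onto $\Out^0(A)$.
The maximal tori of $\Aut_e(A)$ are conjugate, and they map onto maximal tori of $\Out^0(A)$; see~\cite[11.3 and 11.14]{Bor91}.

A grading of $A$ with all $e_x$ in degree zero is the same as a homomorphism of algebraic groups $h\colon\Bbbk^\times\to\Aut_e(A)$, where $h(t)$ acts on $A_j$ as $t^j$.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Gradings of algebras of rank one}

We compare two gradings by conjugating them into one maximal torus.
This method appears in~\cite{Rou11}; see also~\cite[Lemma~3.1]{CX26} for its use with split square-zero extensions.

\begin{lemma}\label{lem:rank}
Let $A$ be a connected algebra with $\rk A=0$.
Then $\rk T(A)\leq1$.
\end{lemma}

\begin{proof}
Put $T=T(A)$.
Each unit $z$ of the centre $Z(A)$ gives an automorphism $\varphi_z(a,f)=(a,zf)$ of $T$.
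Let $U\subseteq\Out(T)$ be the image of the homomorphism $z\mapsto\varphi_z$.
As $A$ is connected, $Z(A)^\times=\Bbbk^\times\times(1+\rad Z(A))$, and the second factor is unipotent.
Thus $U$ is a closed subgroup whose tori have dimension at most one.

Choose a maximal torus $S$ of $\Aut_e(T)$ containing $\varphi_t$ for all $t\in\Bbbk^\times$.
It suffices to show that the image of $S$ in $\Out(T)$ lies in $U$.
Every $s\in S$ commutes with the $\varphi_t$, so it preserves $A$ and $D(A)$.
Restriction to $A$ maps $S$ onto a torus of $\Out(A)$, which is trivial by assumption.
Hence $s|_A$ is conjugation by some $u\in A^\times$.

Compose $s$ with conjugation by $u^{-1}$ in $T$.
The result is the identity on $A$, and therefore restricts to a bimodule automorphism of $D(A)$.
By duality, such an automorphism is multiplication by a unit $z$ of $Z(A)$.
So $s$ and $\varphi_z$ have the same class in $\Out(T)$.
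\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $B$ be a graded symmetric algebra with $\rk B\leq1$.
Suppose that, for some vertex $v$, the algebra $e_vBe_v$ has nonzero components in both a positive and a negative degree.
Then every non-negative grading of $B$ is trivial.
\end{proposition}

\begin{proof}
Let $h\colon\Bbbk^\times\to\Aut_e(B)$ be the given grading, and consider a second, non-negative grading.
We may replace the second grading by its image under any automorphism of $B$.
Using an inner automorphism, we first arrange that all $e_x$ have degree zero for it.
It then corresponds to a homomorphism $h'\colon\Bbbk^\times\to\Aut_e(B)$.
By conjugacy of maximal tori, we may further assume that $h$ and $h'$ take values in the same torus $S$.
In particular, they commute, and $B$ is bigraded.
We write $(j,j')$ for the bidegree of a bihomogeneous element.

The image of $S$ in $\Out(B)$ is a torus of dimension at most one.
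Hence there are integers $a\geq0$ and $b$, not both zero, such that
\[
\gamma(t)=h'(t)^a\,h(t)^{-b}
\]
is inner for every $t\in\Bbbk^\times$.
Fix $t$, and let $\gamma(t)$ be conjugation by a unit $u$.
Since $u$ commutes with each $e_x$, we have $u=\sum_x(u_xe_x+n_x)$ with $u_x\in\Bbbk^\times$ and $n_x\in\rad(e_xBe_x)$.
So $u_yu_x^{-1}$ is the only eigenvalue of $\gamma(t)$ on $e_yBe_x$.
On the other hand, $\gamma(t)$ acts in bidegree $(j,j')$ as $t^{aj'-bj}$.

As $t$ is arbitrary, the integer $aj'-bj$ takes a single value $c(x,y)$ on the bidegrees occurring in a nonzero space $e_yBe_x$.
Since $B$ is symmetric, $e_yBe_x\neq0$ implies $e_xBe_y\neq0$.
The formula for the eigenvalues then gives
\[
c(x,x)=0,\qquad c(x,y)+c(y,x)=0 .
\]
On $e_vBe_v$ we obtain $bj=aj'\geq0$.
Both signs of $j$ occur there, so $b=0$ and $a>0$.
Now $c(x,y)=aj'$ is non-negative for all $x,y$, and hence zero.
Thus $j'=0$ throughout $B$.
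\end{proof}

\subsection{Endomorphisms of negative degree}

\begin{definition}\label{def:cycle}
Two distinct vertices $x,y$ of an algebra $A$ are \defn{adjacent} if the space $e_yAe_x\oplus e_xAe_y$ is nonzero.
An \defn{induced cycle} of length $\ell$ is a family of distinct vertices $x_i$, indexed by $i\in\mathbb Z/\ell$, such that
\begin{enumerate}
\item $e_{x_i}Ae_{x_i}=\Bbbk e_{x_i}$ for all $i$;
\item $e_{x_{i+1}}Ae_{x_i}\oplus e_{x_i}Ae_{x_{i+1}}$ is one-dimensional for all $i$;
\item $x_i$ and $x_j$ are adjacent only if $j=i\pm1$.
\end{enumerate}
The step from $x_i$ to $x_{i+1}$ is \defn{forward} if $e_{x_{i+1}}Ae_{x_i}\neq0$, and \defn{backward} otherwise.
The \defn{excess} of the cycle is the number of forward steps minus the number of backward steps.
\end{definition}

The complex in the next proof is a string complex, of the kind used to classify two-term tilting complexes over Brauer graph algebras~\cite{AAC18}.

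\begin{proposition}\label{prop:complex}
Suppose that $A$ has an induced cycle of odd length $\ell\geq5$ and excess $r$.
Then there is a two-term complex $X$ of graded projective $T(A)$-modules, with differential of degree zero, whose ungraded morphism spaces have the following properties:
\begin{enumerate}
\item $\Hom(X,X[1])=0$;
\item $\End(X)$ is local;
\item for the induced grading, $\End(X)$ is nonzero in degrees $(1-r)/2$ and $(1+r)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\ell=2m+1$ and $P_i=e_{x_i}T(A)$.
By~\eqref{eq:corners}, we have $\Hom(P_i,P_j)=0$ unless $j\in\{i-1,i,i+1\}$.
The spaces $\Hom(P_i,P_{i+1})$ and $\Hom(P_{i+1},P_i)$ are one-dimensional, spanned by homogeneous elements $\alpha_i$ and $\beta_i$ of $T(A)$, respectively.
We have
\[
\deg\alpha_i+\deg\beta_i=1,
\]
and $\deg\alpha_i$ is $0$ for a forward step and $1$ for a backward step.

Put
\[
X^{-1}=P_1\oplus P_3\oplus\dots\oplus P_{2m-1},\qquad
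X^{0}=P_0\oplus P_2\oplus\dots\oplus P_{2m},
\]
and let the nonzero components of the differential $d$ be
\[
P_0\xleftarrow{\ \beta_0\ }P_1\xrightarrow{\ \alpha_1\ }P_2\xleftarrow{\ \beta_2\ }P_3\longrightarrow\cdots\longleftarrow P_{2m-1}\xrightarrow{\ \alpha_{2m-1}\ }P_{2m}.
\]
Thus $d$ uses every step of the cycle except the one from $x_{2m}$ to $x_0$.

Place the generator of $P_k$ in degree $w_k$.
A homogeneous element $t\in T(A)$ then gives a map $P_k\to P_l$ of degree $\deg t+w_l-w_k$.
We choose the $w_k$ successively so that
\[
w_{2i-1}=w_{2i-2}+\deg\beta_{2i-2}=w_{2i}+\deg\alpha_{2i-1}\qquad(1\leq i\leq m).
\]
Then $d$ has degree zero, and
\begin{equation}\label{eq:shift}
w_0-w_{2m}=\sum_{i=1}^m(\deg\alpha_{2i-1}-\deg\beta_{2i-2})=\sum_{k=0}^{2m-1}\deg\alpha_k-m .
\end{equation}

(1) The $2m$ components of $d$ form a basis of $\Hom(X^{-1},X^0)$.
For $0\leq k<2m$, let $\pi_k$ be the projection of $X^{-1}\oplus X^0$ onto $P_0\oplus P_1\oplus\dots\oplus P_k$.
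Up to sign, $d\pi_k-\pi_kd$ is the component of $d$ joining $P_k$ and $P_{k+1}$.
So every map $X^{-1}\to X^0$ is null-homotopic.

(2) Let $\phi$ be a chain endomorphism of $X$.
Write its component $P_k\to P_k$ as a scalar $c_k$ plus a nilpotent map.
This nilpotent map acts as zero, by composition, on the one-dimensional spaces of maps between $P_k$ and $P_{k\pm1}$.
Since $\ell\geq5$, there are no nonzero maps between $P_k$ and $P_{k\pm2}$.
Comparing the components of $\phi d$ and $d\phi$ that join $P_k$ and $P_{k+1}$ therefore gives $c_k=c_{k+1}$ for $0\leq k<2m$.
The $P_k$ are pairwise non-isomorphic, so $\phi-c_0$ is a radical map.
Hence the algebra of chain endomorphisms is local.
Its quotient $\End(X)$ is nonzero because $d$ is a radical map.

(3) Define $y,y'\colon X\to X$ to be zero on $X^{-1}$ and to have, on $X^0$, the single nonzero components
\[
\alpha_{2m}\colon P_{2m}\longrightarrow P_0
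\qquad\text{and}\qquad
\beta_{2m}\colon P_0\longrightarrow P_{2m},
\]
respectively.
They are chain maps because $\Hom(P_{2m-1},P_0)=0=\Hom(P_1,P_{2m})$.

Let $\sigma\colon X^0\to X^{-1}$ be any map.
The component $P_{2m}\to P_0$ of $d\sigma$ factors through $P_1$, so it vanishes because $\Hom(P_{2m},P_1)=0$.
The component $P_0\to P_{2m}$ of $d\sigma$ factors through $P_{2m-1}$, so it vanishes as well.
Hence neither $y$ nor $y'$ is null-homotopic.

There are $(\ell-r)/2$ backward steps, so~\eqref{eq:shift} gives
\[
\deg y=\deg\alpha_{2m}+w_0-w_{2m}=\frac{\ell-r}{2}-m=\frac{1-r}{2}.
\]
Finally, $\deg y+\deg y'=\deg\alpha_{2m}+\deg\beta_{2m}=1$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $A$ be a connected algebra with $\rk A=0$.
Suppose that $A$ has an induced cycle of odd length at least five and excess $r\geq3$.
Then $T(A)$ has a two-term tilting complex whose endomorphism algebra $B$ is basic and symmetric, and has no nontrivial non-negative grading.
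\end{theorem}

\begin{proof}
Put $T=T(A)$ and take $X$ from Proposition~\ref{prop:complex}.
Apply Proposition~\ref{prop:bongartz} with a homogeneous basis of $\Hom(X,T[1])$, represented by homogeneous chain maps.
After shifting the grading of each copy of $X$, the map $f$ has degree zero.
Its shifted cone $Y$ is then a two-term complex of graded projective modules.

The algebra $E=\End(X\oplus Y)$ is graded, but need not be basic.
The projection $e_v$ onto $X$ is an idempotent of degree zero, and it is primitive because $\End(X)$ is local.
Extend it to a complete set of primitive orthogonal idempotents in $E_0$.
Choose one of these for each isomorphism class of indecomposable summands of $X\oplus Y$, choosing $e_v$ for the class of $X$.
Let $e$ be the sum of the chosen idempotents, and put $B=eEe$.
Then $B$ is basic and graded, and it is the endomorphism algebra of a two-term tilting complex over $T$.

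By Theorem~\ref{thm:rickard}(2), the algebra $B$ is symmetric.
Theorem~\ref{thm:out} and Lemma~\ref{lem:rank} give $\rk B=\rk T\leq1$.
Moreover, $e_vBe_v=\End(X)$ is nonzero in degrees $(1-r)/2<0$ and $(1+r)/2>0$.
Proposition~\ref{prop:obstruction} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\rk C=0$.
The algebra $C$ has a basis of elements $p_{yx}\in e_yCe_x$, one for each pair $x\leq y$, with $p_{zy}p_{yx}=p_{zx}$.
An element of $\Aut_e(C)$ multiplies each $p_{yx}$ by a nonzero scalar $c_{yx}$.
If $o$ is the least element of $P\times[7]\times[7]$, then $c_{yx}=c_{yo}c_{xo}^{-1}$.
So the automorphism is conjugation by $\sum_xc_{xo}e_x$, and $\Out^0(C)$ is trivial.

Let $\Bbbk[7]$ and $\Bbbk P$ be the incidence algebras of $[7]$ and $P$, and put $N=\Bbbk[7]/\rad^2\Bbbk[7]$.
The space $e_bNe_a$ is one-dimensional if $b-a\in\{0,1\}$, and zero otherwise.
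The algebra $N$ is derived equivalent to $\Bbbk[7]$: it is the endomorphism algebra of the tilting complex formed by the simple $\Bbbk[7]$-modules, placed in consecutive degrees.
By Theorem~\ref{thm:rickard}(1), the connected algebra
\[
A=\Bbbk P\otimes N\otimes N
\]
is derived equivalent to $C$, and $T(A)$ is derived equivalent to $T(C)$.
Theorem~\ref{thm:out} gives $\rk A=0$.

Fix an element $p\in P$, and write $(a,b)$ for the vertex $(p,a,b)$ of $A$.
For two such vertices $x$ and $y$, the space $e_yAe_x$ is one-dimensional if $y-x\in\{0,1\}^2$, and zero otherwise.
Consider the following fifteen vertices, in this cyclic order:
\[
(1,0),(2,0),\dots,(5,0),\quad(6,1),(6,2),\dots,(6,5),\quad(5,5),(4,4),\dots,(1,1).
\]
Within each group of five, two vertices are adjacent exactly when they are consecutive.
For $1\leq a,b,c\leq5$, the adjacencies between different groups are as follows:
\begin{enumerate}
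\item $(a,0)$ and $(6,b)$ are adjacent exactly when $a=5$ and $b=1$;
\item $(6,b)$ and $(c,c)$ are adjacent exactly when $b=c=5$;
\item $(c,c)$ and $(a,0)$ are adjacent exactly when $a=c=1$.
\end{enumerate}
So these vertices form an induced cycle of length $15$.
The nine steps from $(1,0)$ to $(6,5)$ are forward, and the other six are backward.
The excess is $3$.

Theorem~\ref{thm:criterion} now provides the algebra $B$.
By Lemma~\ref{lem:orbit}, it is not an orbit algebra, and in particular not a trivial extension.
\end{proof}

\begin{remark}
The hypothesis $\rk A=0$ cannot be omitted from Theorem~\ref{thm:criterion}.
A radical square zero algebra whose quiver has a cycle of length at least five as its underlying graph is gentle, whatever the excess.
By~\cite{AZ22}, every algebra derived equivalent to its trivial extension is a Brauer graph algebra, and so has a nontrivial non-negative grading.
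We do not know the smallest grid for which the conclusion of Theorem~\ref{thm:main} holds.
\end{remark}

\section{Consequences for stable equivalences}\label{sec:stable}

In this section $P$ is a point, so $C$ is the incidence algebra of $[7]\times[7]$ and $A=N\otimes N$.
We keep the graded algebra $B$ and its vertex $v$ constructed above.
Thus $e_vBe_v$ is nonzero in degrees $-1$ and $2$.

An algebra is \defn{periodic} if, as a bimodule over itself, it is isomorphic to one of its higher syzygies.

\begin{corollary}\label{cor:stable}
The algebras $T(C)$ and $B$ are periodic symmetric algebras which are stably equivalent of Morita type, and $B$ is not an orbit algebra.
Hence neither trivial extensions nor orbit algebras are closed under stable equivalence of Morita type.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:rickard}(2), only periodicity remains to be shown.
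The algebra $C$ has finite global dimension.
It is fractionally Calabi--Yau, being a tensor product of two path algebras of Dynkin quivers.
The trivial extension of an algebra with these two properties is periodic~\cite[Theorem~1.3]{CDIM}.
Periodicity is preserved by derived equivalence, see~\cite[Section~3]{CDIM}, so $B$ is periodic too.
\end{proof}

For a locally bounded self-injective category $R$, let $\stmod R$ be the stable category of finite-dimensional $R$-modules.

\begin{corollary}\label{cor:repetitive}
The covering category $\widetilde B$ is locally bounded and self-injective, and there are triangle equivalences
\[
\stmod\widetilde B\simeq\mathsf D^{\mathrm b}(\mathrm{mod}\,C)\simeq\stmod\widehat C .
\]
However, $\widetilde B$ is not isomorphic to the repetitive category of any algebra.
\end{corollary}

\begin{proof}
Modules over $\widetilde B$ are graded $B$-modules, and $B$ is self-injective.
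Hence $\widetilde B$ is locally bounded and self-injective.

For each vertex $x$ of $B$, let $Z_x$ be the corresponding graded summand of the complex $X\oplus Y$ from the proof of Theorem~\ref{thm:criterion}.
Regard its grading shifts $Z_x(j)$ as objects of $\mathsf K^{\mathrm b}(\mathrm{proj}\,\widehat A)$.
The space $\Hom(Z_x(i),Z_y(j)[n])$ is a homogeneous component of the ungraded morphism space.
It therefore vanishes for $n\neq0$, and equals $e_yB_{j-i}e_x$ for $n=0$.

Every indecomposable graded summand of $X\oplus Y$ is isomorphic to some $Z_x(j)$.
Indeed, an ungraded isomorphism between objects with local endomorphism algebras has an invertible homogeneous component.
The triangle defining $Y$ is graded, so the $Z_x(j)$ generate $\mathsf K^{\mathrm b}(\mathrm{proj}\,\widehat A)$ as a thick subcategory.
They thus form a tilting subcategory isomorphic to $\widetilde B$.
It follows that $\widetilde B$ and $\widehat A$ are derived equivalent; see~\cite[Section~9.2]{Kel94} and~\cite{Asa97}.

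Passing to the bounded derived categories modulo perfect complexes, as in~\cite{Ric89}, gives $\stmod\widetilde B\simeq\stmod\widehat A$.
For an algebra $\Lambda$ of finite global dimension, Happel's theorem~\cite{Hap88} gives $\stmod\widehat\Lambda\simeq\mathsf D^{\mathrm b}(\mathrm{mod}\,\Lambda)$.
Applying it to the derived equivalent algebras $A$ and $C$ yields the stated equivalences.

Suppose that $\widetilde B$ is isomorphic to a repetitive category, and let $\lambda_j$ be the level of the image of $(v,j)$.
There are nonzero morphisms $(v,j)\to(v,j-1)$ and $(v,j)\to(v,j+2)$, so
\[
\lambda_{j+2}\leq\lambda_{j+1}\leq\lambda_j\leq\lambda_{j+2}\qquad\text{for all }j\in\mathbb Z .
\]
Hence all the $\lambda_j$ are equal.
This is impossible, since each level contains only finitely many objects.
\end{proof}

\begin{remark}
Yamaura~\cite{Yam13} proved that the stable category of graded modules over a non-negatively graded self-injective algebra has a tilting object exactly when the degree-zero part has finite global dimension.
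By Corollary~\ref{cor:repetitive}, the stable category of graded $B$-modules has a tilting object, although $B$ has no nontrivial non-negative grading.
\end{remark}

\end{document}
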